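# Exact amplitude distribution of the $n$-periodic solutions for the derivative nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-fold Darboux transformation with zero seed and spectral parameters $i\beta_j$ gives multi-phase solutions of the derivative nonlinear Schrödinger equation with maximum amplitude $\sum_j a_j$, where $a_j=2|\beta_j|$. We determine their whole amplitude distribution. For every $N$, the characteristic function of the field over the phase torus is a Pfaffian of Bessel integrals, and all moments of the intensity are explicit polynomials. For bounded spectra, all limit laws as $N\to\infty$ are found, and equally spaced parameters give the Rayleigh law. The probability that the amplitude exceeds $h\max_j a_j$ is at most $e^{-2h^2+O(h)}$, uniformly in $N$, and the constant $2$ is optimal. An $N$-independent bound for the maximum amplitude in a spatial window is also proved. Solitons of any order on these backgrounds leave the spatial distribution unchanged.

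## 1 Introduction

The derivative nonlinear Schrödinger (DNLS) equation
$$iq_t-q_{xx}+i(|q|^2q)_x=0\tag{1}$$
models Alfvén waves in plasmas [1] and the self-steepening of short optical pulses [2]. In both settings one wants to know how high a wave can become, and how often.

In 1978, Kaup and Newell [3] solved (1) by inverse scattering. In 1999, Imai [4] used its Darboux transformation (DT) to construct solitons and quasi-periodic solutions. Rogue waves and higher-order solutions followed in [5, 6]. Zhou, Chen, Tang and Li [7] took the zero seed and $N=2n$ parameters $\lambda_j=i\beta_j$, and obtained the $n$-periodic solutions and solitons on them. They identified $2\sum|\beta_j|$ as the maximum amplitude of the $n$-periodic solution. They also observed in plots that complete collisions become rare as $n$ grows, and that isolated peaks resembling rogue waves appear. Sharp bounds of the same type were proved for finite-gap solutions by Bertola and Tovbis [8] for the focusing nonlinear Schrödinger (NLS) equation, and by Wright [9] for DNLS.

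Less is known about how often a given height occurs. For the focusing NLS equation, Congy et al. [10] computed the kurtosis of a soliton gas. Congy and El [11] derived the intensity distribution of semiclassical turbulence from a soliton gas resolution conjecture, and Girotti et al. [12] proved limit theorems for random solitons at a complete collision. For DNLS, Rayleigh statistics were observed numerically in [13], and a soliton gas was constructed in [14]. We know of no earlier formula for the amplitude distribution of the solutions in [7], and of no bound for it that is independent of $N$.

This paper gives both. Order the numbers $a_j=2|\beta_j|$ as $a_1>\dots>a_N>0$, and take independent uniform phases. We prove that
$$\mathbb E|q|^{2k}=\sum_{k_1+\dots+k_N=k}\binom{k}{k_1,\dots,k_N}^{2}\prod_{i<j}\frac{k_i-k_j}{k_i+k_j}\prod_j a_j^{2k_j},$$
where $0/0$ is read as $1$. It follows that the probability of a high wave is bounded in terms of $a_1$ alone, however large $\sum a_j$ is. For almost every choice of the $a_j$, these phase averages are also the spatial averages of each individual solution.

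The key step adapts the differentiation in one phase at a time that underlies Weyl's formula for the mean motion of a trigonometric sum [15]. We also use two identities of Schur [16].

Section 2 writes the DT in product form. Section 3 derives the exact distribution. Section 4 treats the limit $N\to\infty$, the rogue wave probability and the maximum amplitude in a window. Section 5 extends the distribution to solitons on the $n$-periodic background, and Section 6 concludes.

## 2 $N$-fold DT and $n$-periodic solution

The factorization of a Darboux matrix into elementary factors is classical. We derive the version needed here, because the orientation of each factor produces the signs in our formulas. Both even and odd $N$ are allowed.

### 2.1 $N$-fold DT in product form

The spectral problem of (1) is [3]
$$\Psi_x=(i\lambda^2\sigma+\lambda Q)\Psi,\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.$$
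Put $\lambda=i\zeta/2$, $v(\theta)=(e^{i\theta},1)^T$ and $\Theta(\zeta)=-\zeta^2x/2+\zeta^4t/4$. The zero-seed eigenfunction at $\zeta=a_j$ is proportional to $v(\theta_j)$, where
$$\theta_j=\theta_j^0+\Theta(a_j),\qquad \theta_j^0\in\mathbb T=\mathbb R/2\pi\mathbb Z.\tag{2}$$
We seek a $2\times2$ matrix polynomial $G=\zeta^NI+\cdots$ such that
$$G(-\zeta)=(-1)^N\sigma G(\zeta)\sigma,\qquad G(a_j)v(\theta_j)=0\quad(1\le j\le N).\tag{3}$$

**Theorem 1 ($N$-fold DT in product form).** For every $\theta\in\mathbb T^N$, problem (3) has a unique solution. It is
$$G=G_N\cdots G_1,\qquad G_j=\zeta I-a_j\begin{pmatrix}0&e^{i\psi_j}\\e^{-i\psi_j}&0\end{pmatrix},$$
where $\theta\mapsto\psi$ is a diffeomorphism of $\mathbb T^N$. Put
$$F=\sum_j a_je^{i\psi_j},\qquad \gamma=\sum_j(-1)^{N-j}\psi_j .$$

(a) Adding $\alpha$ to every $\theta_j$ adds $\alpha$ to every $\psi_j$, and so multiplies $F$ by $e^{i\alpha}$.

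(b) Let $F^{(j)}$ be the function obtained by omitting the pair $(a_j,\theta_j)$. Then $F=F^{(j)}+a_je^{i\omega_j}$. With the other phases fixed, $\theta_j\mapsto\omega_j$ is a circle diffeomorphism of degree $(-1)^{j-1}$.

(c) Along (2), $q=-Fe^{-2i\gamma}$ is a smooth solution of (1), and $F$ solves the Gerdjikov–Ivanov equation
$$F_{xx}=iF_t-iF^2\bar F_x-\tfrac12|F|^4F.\tag{4}$$

*Proof.* For $j\ne k$, the matrix $G_k(a_j)$ acts on the ratio $w$ of the components of a vector by
$$w\longmapsto\frac{a_jw-a_ke^{i\psi_k}}{a_j-a_ke^{-i\psi_k}w}.\tag{5}$$
This is a diffeomorphism of the unit circle, of degree $1$ if $a_j>a_k$ and $-1$ if $a_j<a_k$. Define $\psi_j$ successively by requiring $(G_{j-1}\cdots G_1)(a_j)v(\theta_j)$ to be proportional to $v(\psi_j)$. The map $\theta\mapsto\psi$ is triangular and is a diffeomorphism. Since $G_j(a_j)v(\psi_j)=0$, the product satisfies (3), and $\det G=\prod(\zeta^2-a_j^2)$.

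Let $\tilde G$ be another solution. Multiply $G$ and $\tilde G$ on the right by the matrix with columns $v(\theta_j)$ and $(1,0)^T$, and divide the first columns by $\zeta-a_j$. Both results are regular at $a_j$. The one coming from $G$ is invertible there, because the zero of $\det G$ is simple. Hence $\tilde GG^{-1}$ has no pole at $a_j$, and by parity none at $-a_j$. It tends to $I$ at infinity, so $\tilde G=G$.

Conjugation by $\operatorname{diag}(e^{i\alpha},1)$ gives (a). For (b), note that $-F$ is the $(1,2)$ entry of the coefficient of $\zeta^{N-1}$ in $G$. By uniqueness, $F$ does not depend on the order in which the parameters are used. Use $a_j$ last. Then $\omega_j$ comes from $\theta_j$ through $N-1$ maps (5), of which exactly $j-1$ reverse orientation.

For (c), put $\Phi=Ge^{i\Theta\sigma/2}$ and $R=G\sigma G^{-1}$. The matrix $\Phi(a_j)$ annihilates the constant vector $v(\theta_j^0)$, and so do its $x$ and $t$ derivatives. By the preceding argument, $\Phi_x\Phi^{-1}$ and $\Phi_t\Phi^{-1}$ are polynomials in $\zeta$. Writing $(\cdot)_+$ for the polynomial part at infinity, we get
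$$G_xG^{-1}-\tfrac i4\zeta^2R=-\tfrac i4(\zeta^2R)_+,\qquad G_tG^{-1}+\tfrac i8\zeta^4R=\tfrac i8(\zeta^4R)_+.\tag{6}$$
For large real $\zeta$, the symmetries of $G$ give
$$R=\begin{pmatrix}u&2b\\-2\bar b&-u\end{pmatrix},\quad u=1+\frac{u_1}{\zeta^2}+\frac{u_2}{\zeta^4}+\cdots,\quad b=\frac F\zeta+\frac{b_1}{\zeta^3}+\frac{b_2}{\zeta^5}+\cdots,$$
with $u$ real. The $\zeta^{-1}$ terms of (6) give $b_1=2iF_x$ and $b_2=-4iF_t$. From $R^2=I$,
$$u_1=2|F|^2,\qquad u_2=-8\operatorname{Im}(\bar FF_x)-2|F|^4.$$
The $(1,2)$ entry of $R_x=-\frac i4[(\zeta^2R)_+,R]$ at order $\zeta^{-3}$ is $2b_{1,x}=-i(b_2+u_1b_1-u_2F)$. This is (4).

Finally, $G(0)$ equals $e^{i\gamma\sigma}$ times a constant matrix. So (6) at $\zeta=0$ gives $\gamma_x=-u_1/4$ and $\gamma_t=u_2/8$. With these relations, substituting $q=-Fe^{-2i\gamma}$ into (1) reduces it to (4). ∎

The matrix $e^{-i\gamma\sigma}G$ is constant at $\zeta=0$, so it is the Darboux matrix of [7] up to a constant normalization. The $n$-periodic solution of [7] has $N=2n$, with $\theta_j^0=0$ for $\beta_j>0$ and $\theta_j^0=\pi$ for $\beta_j<0$.

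### 2.2 Phase average and range of the amplitude

Let $\mathbb P$ and $\mathbb E$ refer to the uniform distribution of $\theta^0$ on $\mathbb T^N$. Then $\theta$ is uniform at every $(x,t)$. By Theorem 1(a), $q$ and $F$ are rotation invariant in law. Since $|q|=|F|$, they have the same law.

Call the spectrum *nonresonant* if the numbers $a_j^2-a_N^2$, $j<N$, are rationally independent. This holds for almost every spectrum. The function $|F|$ depends only on phase differences. In the nonresonant case, Weyl's equidistribution theorem therefore gives
$$\lim_{L\to\pm\infty}\frac1L\int_0^Lf(|q(x,t)|)\,dx=\mathbb Ef(|q|)\tag{7}$$
for every $\theta^0$, every $t$ and every continuous $f$.

For nonnegative numbers $k_1,\dots,k_N$, write
$$W(\mathbf k)=\prod_{i<j}\frac{k_i-k_j}{k_i+k_j},$$
where a factor with $k_i=k_j=0$ equals $1$.

**Corollary 1 (Range and complete collisions).** Let $S=\sum a_j$ and $N\ge2$. The range of $|F|$ is $[\max(0,2a_1-S),S]$. As $\varepsilon\downarrow0$,
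$$\mathbb P(|q|>S-\varepsilon)\sim W(a_1,\dots,a_N)\Big(\frac{S}{\prod_j a_j}\Big)^{1/2}\frac{(\varepsilon/2\pi)^{(N-1)/2}}{\Gamma((N+1)/2)}.$$

*Proof.* The angles $\psi_j$ take all values, so the range is given by the polygon inequality. The value $S$ occurs only when all $\psi_j$ are equal. By rotation invariance we may fix $\psi_N=0$. Then $S-|F|$ has a nondegenerate minimum at $\psi=0$, with quadratic part
$$\tfrac12\sum a_j\psi_j^2-\frac1{2S}\Big(\sum a_j\psi_j\Big)^2$$
and Hessian determinant $\prod a_j/S$. At this point (5) has derivative $(a_j+a_k)/(a_j-a_k)$, so $|\det(\partial\theta/\partial\psi)|=W(a_1,\dots,a_N)$. Multiply this Jacobian by the volume of the corresponding ellipsoid, and divide by $(2\pi)^{N-1}$. ∎

## 3 Amplitude distribution of the $n$-periodic solution

The angles $\psi_j$ are not independent, so the formulas for a planar random walk do not apply. Parts (a) and (b) of Theorem 1 give a recursion instead. Write $z_j=a_j^2$, $m_k=\mathbb E|F|^{2k}$ and $m_k^{(j)}=\mathbb E|F^{(j)}|^{2k}$.

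### 3.1 Pfaffian formula

**Lemma 1 (Recursion for the moments).** For $k\ge1$, let $\tau_{j,k}=\mathbb E\big[|F|^{2k-2}\operatorname{Im}(\bar F\,\partial_{\theta_j}F)\big]$. Then
$$m_k=\sum_{j=1}^N\tau_{j,k},\qquad \tau_{j,k}=(-1)^{j-1}\sum_{l=1}^k\frac lk\binom kl^2z_j^l\,m^{(j)}_{k-l}.\tag{8}$$

*Proof.* Theorem 1(a) gives $\sum_j\partial_{\theta_j}F=iF$, which proves the first identity.

For the second, fix all phases except $\theta_j$ and put $c=F^{(j)}$. By Theorem 1(b), $\partial_{\theta_j}F\,d\theta_j=ia_je^{i\omega}d\omega$, and $\omega$ runs once round the circle with orientation $(-1)^{j-1}$. The average over $\theta_j$ is thus $(-1)^{j-1}$ times
$$\operatorname{Re}\int_0^{2\pi}(c+a_je^{i\omega})^{k-1}(\bar c+a_je^{-i\omega})^ka_je^{i\omega}\frac{d\omega}{2\pi}=\sum_{l=1}^k\binom{k-1}{l-1}\binom klz_j^l|c|^{2(k-l)}.$$
Now average over the other phases. ∎

**Theorem 2 (Exact amplitude distribution).** For all $N$ and $k$,
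$$\mathbb E|q|^{2k}=\sum_{k_1+\dots+k_N=k}\binom{k}{k_1,\dots,k_N}^2W(\mathbf k)\prod_ja_j^{2k_j}.\tag{9}$$
For even $N$ and $\xi\in\mathbb C$,
$$\mathbb E\,e^{i\operatorname{Re}(\bar\xi q)}=\operatorname{Pf}K,\tag{10}$$
where $K$ is the antisymmetric $N\times N$ matrix with
$$K_{ij}=1-\int_0^{|\xi|}\big[a_iJ_1(a_is)J_0(a_js)-a_jJ_0(a_is)J_1(a_js)\big]ds,\qquad i<j,$$
and $J_0,J_1$ are Bessel functions. For odd $N$, (10) holds after appending $a_{N+1}=0$.

*Proof.* Let $\mathbf k^{(j)}$ be $\mathbf k$ with its $j$th entry removed. We first show that
$$\sum_j(-1)^{j-1}k_jW(\mathbf k^{(j)})=W(\mathbf k)\sum_jk_j.\tag{11}$$
For distinct positive $k_j$, division by $W(\mathbf k)$ turns this into
$$\sum_jk_j\prod_{i\ne j}\frac{k_j+k_i}{k_j-k_i}=\sum_jk_j.$$
That is the residue theorem for $\prod_i(y+k_i)/(y-k_i)$. Equal positive entries follow by continuity. For zero entries, replace $k_j=0$ by $\varepsilon^j$ and let $\varepsilon\downarrow0$. This produces our convention for $0/0$.

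Formula (9) is trivial for $N=0$ or $k=0$. Assume it for $N-1$ parameters and insert it into (8). The coefficient of $\prod z_j^{k_j}$ in $m_k$ is then
$$\binom{k}{k_1,\dots,k_N}^2\sum_j(-1)^{j-1}\frac{k_j}{k}W(\mathbf k^{(j)}).$$
By (11), this proves (9).

Put $r=|\xi|$. By rotation invariance and (9),
$$\mathbb Ee^{i\operatorname{Re}(\bar\xi q)}=\mathbb EJ_0(r|q|)=\sum_{\mathbf k}W(\mathbf k)\prod_j\frac{(-z_jr^2/4)^{k_j}}{(k_j!)^2}.$$
The series converges absolutely because $|W|\le1$. For even $N$, Schur's identity [16, 17] states that $W(\mathbf k)$ is the Pfaffian with entries $(k_i-k_j)/(k_i+k_j)$, $i<j$. It extends to zero entries by the same limit as above. Each index occurs once in each term of a Pfaffian, so the series equals the Pfaffian with entries
$$\sum_{k,l\ge0}\frac{k-l}{k+l}\,\frac{(-z_ir^2/4)^k(-z_jr^2/4)^l}{(k!)^2(l!)^2}.$$
This function equals $1$ at $r=0$. Its derivative is $f_i'f_j-f_if_j'$, where $f_j=J_0(a_jr)$. Hence it is $K_{ij}$. Appending $a_{N+1}=0$ does not change (9), which gives the odd case. ∎

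**Remark 1.** For the linear sum $\sum a_je^{i\theta_j}$, the weight $W$ is replaced by $1$, and (10) by Kluyver's product $\prod J_0(a_j|\xi|)$ [18]. The whole effect of the nonlinearity is thus the weight $W$. The first two moments are
$$\mathbb E|q|^2=\sum_j(-1)^{j-1}a_j^2,\qquad \mathbb E|q|^4=\sum_j(-1)^{j-1}a_j^4.$$
The same alternating sums occur for the cubic Szegő equation in the work of Gérard and Grellier [19].

### 3.2 Positive form of the moments

The terms in (9) have both signs. To estimate them uniformly in $N$, we regroup them. For $y>0$, let $\nu(y)=\#\{j:z_j>y\}$, and define the *spectral density*
$$\rho(y)=\begin{cases}1,&\nu(y)\text{ odd},\\0,&\nu(y)\text{ even}.\end{cases}$$
Up to endpoints, $\rho$ is the indicator function of $(z_2,z_1)\cup(z_4,z_3)\cup\cdots$, with $z_{N+1}=0$.

A strict partition $\mu$ of $k$ is a sequence of integers $\mu_1>\dots>\mu_\ell>0$ with sum $k$. Its length satisfies $\ell\le\sqrt{2k}$. Put
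$$g_\mu=\frac{k!}{\mu_1!\cdots\mu_\ell!}W(\mu),\qquad \Delta_\mu(y)=\det\big(\mu_sy_p^{\mu_s-1}\big)_{p,s=1}^{\ell}.$$
The number $g_\mu$ counts the standard shifted tableaux of shape $\mu$. It satisfies Schur's identity [16, 20]
$$\sum_\mu2^{-\ell}g_\mu^2=2^{-k}k!,\tag{12}$$
where the sum runs over the strict partitions of $k$. Define
$$\Pi_\mu(\rho)=\frac1{W(\mu)}\int_{y_1>\dots>y_\ell>0}\Delta_\mu(y)\prod_{p\text{ odd}}\rho(y_p)\prod_{p\text{ even}}\big(1-\rho(y_p)\big)\,dy.$$

**Theorem 3 (Positive form of the moments).** For $k\ge1$,
$$m_k=\sum_\mu g_\mu^2\,\Pi_\mu(\rho),\qquad 0\le\Pi_\mu(\rho)\le a_1^{2k}.\tag{13}$$
Consequently
$$m_k\le Z_k\,a_1^{2k},\qquad Z_k:=\sum_\mu g_\mu^2\le2^{\sqrt{2k}}\,2^{-k}k!.\tag{14}$$

*Proof.* A term of (9) vanishes if two positive entries of $\mathbf k$ agree. Otherwise its positive entries sit at positions $j_1<\dots<j_\ell$ and form a permutation $\pi$ of a strict partition $\mu$. There are $j_p-p$ zeros before position $j_p$, so
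$$W(\mathbf k)=(-1)^{\sum_p(j_p-p)}\operatorname{sgn}(\pi)\,W(\mu).$$
It follows that
$$m_k=\sum_\mu\frac{g_\mu^2}{W(\mu)}\sum_{j_1<\dots<j_\ell}(-1)^{\sum_p(j_p-p)}\det\big(z_{j_p}^{\mu_s}\big).\tag{15}$$

Write $z^{\mu_s}=\int_0^z\mu_sy^{\mu_s-1}dy$ and apply Andréief's identity, the integral form of the Cauchy–Binet formula. With $\nu_r=\nu(y_r)$ and $\nu_0=0$, it gives
$$\det\big(z_{j_p}^{\mu_s}\big)=\int_{y_1>\dots>y_\ell>0}\det\big(\mathbf 1_{j_p\le\nu_r}\big)_{r,p}\,\Delta_\mu(y)\,dy.$$
Here $\nu_1\le\dots\le\nu_\ell$. Subtracting consecutive rows shows that the determinant of indicators is $1$ if $\nu_{p-1}<j_p\le\nu_p$ for all $p$, and $0$ otherwise. Under the integral, the inner sum of (15) therefore becomes
$$\prod_{p=1}^\ell\ \sum_{j=\nu_{p-1}+1}^{\nu_p}(-1)^{j-p}.$$
If $\nu_{p-1}\equiv p-1\pmod2$, the $p$th factor is $1$ when $\nu_p\equiv p$, and $0$ otherwise. By induction, the product is the indicator that $\nu_p\equiv p\pmod 2$ for all $p$. This proves the identity in (13).

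The generalized Vandermonde determinant $\Delta_\mu$ is positive for $y_1>\dots>y_\ell>0$. Moreover,
$$\int_{A>y_1>\dots>y_\ell>0}\Delta_\mu(y)\,dy=W(\mu)A^k.\tag{16}$$
Indeed, by homogeneity the integral is $I(\mu)A^k$ for some constant $I(\mu)$. Differentiating in $A$ and expanding along the first row gives $kI(\mu)=\sum_s(-1)^{s-1}\mu_sI(\mu^{(s)})$. This is the recursion (11), so $I=W$ by induction on $\ell$.

Since $\rho$ vanishes beyond $a_1^2$, (16) gives the bounds in (13). Finally, (14) follows from (12) and $\ell\le\sqrt{2k}$. ∎

## 4 Large-$N$ limit and rogue wave probability

Formula (13) depends on the spectrum only through $\rho$. It makes sense for any density with values in $[0,1]$, which allows us to let $N\to\infty$.

### 4.1 Limit distributions

**Theorem 4 (All limit laws).** Fix $a>0$ and consider a sequence of spectra with $a_1\le a$. Suppose that their densities converge weak-$*$ in $L^\infty(0,a^2)$ to $\rho$. Then $q$ converges in law, with all moments, to the unique rotation-invariant law with
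$$\mathbb E|q|^{2k}=\sum_\mu g_\mu^2\,\Pi_\mu(\rho).$$
Every measurable $\rho:(0,a^2)\to[0,1]$ arises in this way, even from nonresonant spectra. Every limit law of a sequence of spectra with $a_1\le a$ is of this form.

*Proof.* In $\Pi_\mu$, each variable $y_p$ occurs in exactly one factor $\rho$ or $1-\rho$. Tensor products of bounded weak-$*$ convergent sequences converge weak-$*$, so every $m_k$ converges. By (14), the series $\sum_k(-|\xi|^2/4)^km_k/(k!)^2$ converges locally uniformly to an entire function of $|\xi|$. Lévy's continuity theorem gives convergence in law. The bound (14) also gives uniform integrability of each power, and shows that the moments determine the limit.

Given $\rho$, divide $(0,a^2)$ into $n$ equal cells. Inside each cell choose an interval whose length is within $n^{-2}$ of the integral of $\rho$ over the cell. Take the $2n$ endpoints as the $z_j$. They can be chosen nonresonant. The primitives of the resulting densities converge uniformly to that of $\rho$, which gives weak-$*$ convergence. The last assertion follows from weak-$*$ compactness. ∎

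**Case $\rho\equiv\frac12$.** Take the equally spaced parameters $a_j=a(N+1-j)/N$. The gaps $z_j-z_{j+1}$ decrease with $j$ and are at most $2a^2/N$. Hence $\big|\int_y^{a^2}(2\rho-1)\big|\le2a^2/N$ for all $y$, and the densities converge to $\frac12$. By (16), $\Pi_\mu(\frac12)=2^{-\ell}a^{2k}$. Identity (12) then gives $m_k\to k!(a^2/2)^k$. These are the moments of the Rayleigh law, so
$$\mathbb P(|q|\ge ha)\longrightarrow e^{-2h^2}.\tag{17}$$

**Case $\rho\equiv p$, with $0<p<1$.** The limiting moments are
$$m_k=a^{2k}\sum_\mu g_\mu^2\,p^{\lceil\ell/2\rceil}(1-p)^{\lfloor\ell/2\rfloor}.$$
The mean intensity is $pa^2$ and the kurtosis $m_2/m_1^2$ is $1/p$. The law is therefore Rayleigh only for $p=\frac12$.

### 4.2 Rogue wave probability

**Theorem 5 (Sharp uniform tail).** For every $N$, every spectrum and every $h\ge1$,
$$\mathbb P(|q|\ge ha_1)\le11\,h\,4^h\,e^{-2h^2}.\tag{18}$$
The supremum of the left side over all $N$ and all spectra is at least $e^{-2h^2}$. Moreover, if $\delta\le\rho\le1-\delta$ on $(0,a^2)$ for some $\delta>0$, the limit law of Theorem 4 satisfies
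$$\log\mathbb P(|q|\ge ha)\sim-2h^2\qquad(h\to\infty).$$

*Proof.* Take $k=\lfloor2h^2\rfloor$. Markov's inequality, (14) and $k!\le e\sqrt k\,(k/e)^k$ give
$$\mathbb P(|q|\ge ha_1)\le\frac{2^{\sqrt{2k}}k!}{(2h^2)^k}\le4^h\,e\sqrt2\,h\,e^{1-2h^2}.$$
This proves (18). The lower bound for the supremum is (17).

For the last assertion, the upper bound follows in the same way. For the lower bound, put $X=2|q|^2/a^2$. Since $\delta^\ell a^{2k}\le\Pi_\mu\le a^{2k}$, identity (12) gives $\mathbb EX^k=k!\,e^{O(\sqrt k)}$. Fix $\varepsilon\in(0,1)$ and let $j=\lfloor\varepsilon k/2\rfloor$. Then
$$\mathbb E[X^k;X>(1+\varepsilon)k]\le\frac{\mathbb EX^{k+j}}{((1+\varepsilon)k)^j}\le k!\,e^{O(\sqrt k)}\Big(\frac{1+\varepsilon/2}{1+\varepsilon}\Big)^j,$$
$$\mathbb E[X^k;X<(1-\varepsilon)k]\le((1-\varepsilon)k)^j\,\mathbb EX^{k-j}\le k!\,e^{O(\sqrt k)}\Big(\frac{1-\varepsilon}{1-\varepsilon/2}\Big)^j.$$
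Both are $o(\mathbb EX^k)$. For large $k$, therefore,
$$\mathbb P\big(X\ge(1-\varepsilon)k\big)\ge\frac{\mathbb EX^k}{2((1+\varepsilon)k)^k}=e^{-k-k\log(1+\varepsilon)+o(k)}.$$
Let $k\to\infty$ and then $\varepsilon\downarrow0$. ∎

For $\rho\equiv p<\frac12$, the tail is thus much heavier than that of the Rayleigh law with the same mean intensity, which is $e^{-h^2/p}$.

### 4.3 Maximum amplitude in a window

**Theorem 6 ($N$-independent maximum amplitude).** There is an absolute constant $C$ such that, for every $N$, every spectrum, every $t$, every $L>0$ and every $h\ge1$,
$$\mathbb P\Big(\max_{0\le x\le L}|q(x,t)|\ge ha_1\Big)\le(1+a_1^2L)\,e^{-2h^2+Ch}.\tag{19}$$

*Proof.* By scaling, assume $a_1=1$. For $k\ge1$, put $Y_k=\mathbb E\big[|F|^{2k-2}|F_x|^2\big]$.

Multiply (4) by $|F|^{2k-2}\bar F$, take the real part and average. An $x$-derivative has mean zero, so integration by parts gives
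$$Y_k\le-\mathbb E\big[|F|^{2k-2}\operatorname{Re}(\bar FF_{xx})\big]\le\mathbb E\Big[|F|^{2k-2}\Big(\operatorname{Im}(\bar FF_t)+|F|^3|F_x|+\tfrac12|F|^6\Big)\Big].$$
Use $|F|^3|F_x|\le\frac12|F_x|^2+\frac12|F|^6$ and $F_t=\frac14\sum_jz_j^2\partial_{\theta_j}F$. This yields
$$Y_k\le\tfrac12\sum_jz_j^2\tau_{j,k}+2m_{k+2}.\tag{20}$$

We bound the sum through (8). Let $\rho^{(j)}$ be the density with $z_j$ omitted. Then $\rho^{(j)}$ and $\rho^{(j+1)}$ differ only between $z_{j+1}$ and $z_j$. By (16), $\Delta_\mu\,dy/W(\mu)$ is a probability measure on $\{1>y_1>\dots>y_\ell>0\}$. The difference $|\Pi_\mu(\rho^{(j)})-\Pi_\mu(\rho^{(j+1)})|$ is at most the probability that some $y_p$ lies in $(z_{j+1},z_j)$. The sum of these probabilities over $j$ is at most $\ell$.

Fix $1\le l\le k$, and set $Z_0=1$. By (13), the sequence $j\mapsto m^{(j)}_{k-l}$ lies in $[0,Z_{k-l}]$ and has total variation at most $(k-1)Z_{k-l}$. Its alternating partial sums are therefore bounded by $kZ_{k-l}$. The numbers $z_j^{l+2}$ decrease and lie in $(0,1]$, so Abel summation gives
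$$\Big|\sum_j(-1)^{j-1}z_j^{l+2}m^{(j)}_{k-l}\Big|\le kZ_{k-l}.$$
Together with (8) and (14), this shows that
$$\Big|\sum_jz_j^2\tau_{j,k}\Big|\le k\sum_{l=1}^k\binom kl^2Z_{k-l}\le k\,2^{\sqrt{2k}-k}k!\sum_{l\ge0}\frac{(2k)^l}{(l!)^2}\le k\,2^{\sqrt{2k}-k}k!\,e^{2\sqrt{2k}}.$$
By (20) and (14), $Y_k\le2^{-k}k!\,e^{C_1\sqrt k}$ with an absolute constant $C_1$.

Finally,
$$\max_{0\le x\le L}|F|^{2k}\le|F(0,t)|^{2k}+2k\int_0^L|F|^{2k-1}|F_x|\,dx.$$
The Cauchy–Schwarz inequality gives
$$\mathbb E\max_{0\le x\le L}|q|^{2k}\le m_k+2kL\sqrt{m_kY_k}\le(1+L)\,2^{-k}k!\,e^{C_2\sqrt k}.$$
Markov's inequality with $k=\lfloor2h^2\rfloor$ proves (19). ∎

We may assume $C\ge2$. For $0<\varepsilon<1$, (19) then shows that, with probability at least $1-\varepsilon$,
$$\max_{0\le x\le L}|q(x,t)|\le a_1\left(\sqrt{\tfrac12\log\frac{1+a_1^2L}{\varepsilon}}+\frac C2\right).$$
For equally spaced parameters, the maximum amplitude is $S=(N+1)a_1/2$. A peak within $a_1$ of $S$ can appear with probability $\frac12$ only if $a_1^2L\ge e^{N^2/2-O(N)}$. This quantifies the rarity of complete collisions observed in [7].

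## 5 Extension to solitons on the $n$-periodic background

The multi-solitons, higher-order solitons and hybrid-pattern solitons of [7] come from adding complex spectral parameters. Take $\kappa_1,\dots,\kappa_s$ with distinct squares and $\operatorname{Im}\kappa_l^2>0$. Give them orders $d_l\ge1$, and put $M=\sum d_l$.

The Darboux matrix $G$ is now monic of degree $N+2M$. It satisfies (3) together with
$$G(\zeta)v(\Theta(\zeta))=O\big((\zeta-\kappa)^{d_l}\big)\qquad\text{at }\kappa=\kappa_l\text{ and }\kappa=\bar\kappa_l.\tag{21}$$
The amplitude $|q|$ of the resulting solution is the modulus of the $(1,2)$ entry of the coefficient of $\zeta^{N+2M-1}$.

**Theorem 7 (Solitons preserve the distribution).** Put $\delta_j=2\sum_ld_l\arg(a_j^2-\kappa_l^2)$. For each $t$,
$$|q(x,t)|-|F(\theta(x,t)\pm\delta)|\longrightarrow0\qquad(x\to\pm\infty).$$
If the $a_j$ are nonresonant, then (7) holds for every bounded continuous $f$, with the law of Theorem 2 on the right side.

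*Proof.* Write $A^\#(\zeta)=\overline{A(\bar\zeta)}$. We first solve (21) with a matrix
$$H=\begin{pmatrix}A&B\\B^\#&A^\#\end{pmatrix},$$
where $A$ is even and monic of degree $2M$, and $B$ is odd of degree less than $2M$. Since $(e^{i\Theta})^\#=e^{-i\Theta}$, the conditions on the second row follow from those on the first. The latter form a square linear system, which we write as
$$A+Be^{-i\Theta}=O\big((\zeta-\kappa_l)^{d_l}\big),\qquad Ae^{i\Theta}+B=O\big((\zeta-\bar\kappa_l)^{d_l}\big).$$

As $x\to+\infty$, the displayed exponentials and their $\zeta$-derivatives tend to zero at the respective points. The limiting system is a nonsingular Hermite interpolation problem in $\zeta^2$. Thus $H$ exists for large $x$, and
$$A\to A_+=\prod_l(\zeta^2-\kappa_l^2)^{d_l},\qquad B\to0.$$
As $x\to-\infty$, the roles of $\kappa_l$ and $\bar\kappa_l$ are exchanged, so $A\to A_+^\#$ and $B\to0$.

The vector $H(a_j)v(\theta_j)$ is proportional to $v(\tilde\theta_j)$ for a real $\tilde\theta_j$, and $\tilde\theta_j-\theta_j\to\pm\delta_j$. Multiply $H$ on the left by the matrix of Theorem 1 with phases $\tilde\theta$. The product satisfies (3) and (21).

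It is the only solution. Indeed, $\det H$ is monic of degree $4M$, so its zeros at $\pm\kappa_l$ and $\pm\bar\kappa_l$ have order exactly $d_l$. The uniqueness argument of Theorem 1 then applies, with the column $v(\Theta(\zeta))$ divided by $(\zeta-\kappa)^{d_l}$.

Therefore $|q|=|F(\tilde\theta)-B_{2M-1}|$, where $B_{2M-1}\to0$ is the coefficient of $\zeta^{2M-1}$ in $B$. Uniform continuity of $F$ gives the first assertion. The second follows from (7), which does not depend on the initial phases. ∎

## 6 Conclusion and discussion

The maximum amplitude $2\sum|\beta_j|$ found in [7] is the upper endpoint of a distribution that can be computed exactly. We obtained this distribution for every $N$, described all its limits for bounded spectra, and showed that solitons of any order preserve it. The probability of a high wave is bounded in terms of the largest spectral parameter alone, with the optimal exponent $2h^2$.

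The phase averages require only that the $|\beta_j|$ be distinct and nonzero. Their identification with the spatial averages of one solution uses nonresonance. For rational parameters, such as many of those plotted in [7], our formulas describe the ensemble of phases.

Three questions are not settled here. Theorem 4 concerns the law at one point, and we have not proved convergence of the whole random field. We have not proved a lower bound matching the growth $\sqrt{\frac12\log L}$ given by Theorem 6. Finally, rational solitons and nonzero seeds are not covered.
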